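\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator\diver{div}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\vol{Vol}
\DeclareMathOperator\ric{Ric}

\begin{document}
\title[Asymptotic Dirichlet problem by level sets]{A level set approach to the asymptotic Dirichlet problem for $\cA$-harmonic and minimal graph equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casteras, Holopainen, and Ripoll solved the asymptotic Dirichlet problem for $\cA$-harmonic equations and for the minimal graph equation on Cartan-Hadamard manifolds with
\[
-\frac{(\log r)^{2\bar\varepsilon}}{r^2}\le K\le-\frac{1+\varepsilon}{r^2\log r},\qquad \varepsilon>\bar\varepsilon>0,
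\]
outside a compact set. We give one short proof of both results. The equation is tested with a truncation, and the Hardy and Sobolev inequalities turn the resulting estimate into two ordinary differential inequalities. The proof covers all $\cA$-harmonic equations of type $p<n$, whatever their structure constants, and it uses only radial curvatures, also for minimal graphs.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$ and let $\bar M=M\cup\partial_\infty M$ be its compactification in the cone topology. The \emph{asymptotic Dirichlet problem} for an equation on $M$ asks for a solution $u\in C(\bar M)$ with prescribed continuous values on $\partial_\infty M$. This paper concerns the $\cA$-harmonic equation
\begin{equation}\label{Aequ}
-\diver\cA_x(\nabla u)=0,
\end{equation}
where $\cA$ is of type $p$ with structure constants $\alpha\le\beta$ (see Section~\ref{subsec-eq}), and the minimal graph equation
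\begin{equation}\label{Mequ}
\diver\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0.
\end{equation}
We fix $o\in M$, write $r=d(o,\cdot)$, and call a $2$-plane $P\subset T_xM$ \emph{radial} if it contains $\nabla r(x)$.

For the Laplacian the subject goes back to Choi \cite{choi}, Anderson \cite{And}, and Sullivan \cite{Sul}, who assumed a negative constant upper bound for the curvature. Hsu \cite{Hs} allowed this bound to decay quadratically. Cheng \cite{cheng} introduced a method that needs no barriers: the difference between the solution and an extension of the boundary data is estimated first in an integral sense and then pointwise. V\"ah\"akangas \cite{Va1,Va2} developed this method for \eqref{Aequ}. Building on \cite{Va2}, Casteras, Holopainen, and Ripoll \cite{CHR} reached the bounds
\begin{equation}\label{curv}
-\frac{\bigl(\log r(x)\bigr)^{2\bar\varepsilon}}{r(x)^2}\le K(P)\le-\frac{1+\varepsilon}{r(x)^2\log r(x)},\qquad \varepsilon>\bar\varepsilon>0.
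\end{equation}
By the work of March \cite{march}, the order of decay in the upper bound cannot be improved. The same technique was used under pointwise pinching conditions in \cite{CHH1,He}, and rotationally symmetric manifolds were treated by barriers in \cite{CHH3}. See \cite{survey} for a survey.

Our aim is a short proof of the two main results of \cite{CHR}, in the following form.

\begin{theorem}\label{thmharm}
Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$ on which \eqref{curv} holds for all radial planes $P\subset T_xM$ with $r(x)\ge R_0$. If $\cA$ is of type $p$ and $1<p<n$, then for every $f\in C(\partial_\infty M)$ there is exactly one $u\in C(\bar M)$ that solves \eqref{Aequ} in $M$ and equals $f$ on $\partial_\infty M$.
\end{theorem}

\begin{theorem}\label{thmmin}
Let $M$ be as in Theorem~\ref{thmharm}, with $n\ge3$. Then for every $f\in C(\partial_\infty M)$ there is exactly one $u\in C(\bar M)\cap C^\infty(M)$ that solves \eqref{Mequ} in $M$ and equals $f$ on $\partial_\infty M$.
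\end{theorem}

These statements contain \cite[Theorems 4 and 5]{CHR}. There the first is proved for $1<p<n\alpha/\beta$, and the second with \eqref{curv} assumed for all planes. We also recover the localized result of \cite[Section 3]{CHR}; see Theorem~\ref{thm-regu}. As in \cite{CHR}, the case $p=n$ and minimal graphs over surfaces are not covered. Taking $\cA_x(\xi)=\xi$ gives the linear case.

\begin{corollary}
If $M$ is as in Theorem~\ref{thmmin}, every continuous function on $\partial_\infty M$ has a unique extension to $\bar M$ that is continuous in $\bar M$ and harmonic in $M$.
\end{corollary}

We keep the outline of \cite{cheng,Va2,CHR}, an integral estimate followed by a pointwise one, but obtain both estimates differently. Let $\theta$ be the radial extension of smooth boundary data. The curvature bounds serve only to show that the set where $(1+r)|\nabla\theta|>\eta$ has volume at most $\exp(L\eta^{-\sigma})$, with $\sigma<1$. Testing the equation with $(u-\theta-t)^+$ and using Hardy's inequality, we find that $y(t)=\int(u-\theta-t)^+(1+r)^{-p}$ satisfies
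\[
-y'\ge c\,y(\log y)^{1/\sigma}
\]
as long as $y$ is large. Since $1/\sigma>1$, this bounds $y(t)$ for $t>0$ \emph{independently of $y(0)$}, and hence independently of the ball in which the equation is solved. The same test, with a cone added to $\theta$, then gives the pointwise estimate. We thus need neither the Young functions and Moser iteration of \cite{Va2,CHR}, nor the smoothing of $\theta$, the global gradient bound, and the second derivative estimates in harmonic coordinates that \cite{CHR} uses for \eqref{Mequ}.

The tools are classical. Truncation at a variable level is the method of De Giorgi and Stampacchia \cite{St}, and the differential inequality in Lemma~\ref{lem-point} is that of Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Section 5]{LU}. Energy estimates for \eqref{Mequ} that require no gradient bound already appear in \cite{CHH1}.

Section~\ref{sec-preli} collects the geometric estimates and the standard local theory. Section~\ref{sec-dir} proves both theorems at once.

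\section{Preliminaries}\label{sec-preli}

Throughout, $\rho=1+r$ and $v^+=\max(v,0)$. Integrals are taken with respect to Riemannian volume unless another measure is shown. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Cartan-Hadamard manifolds}
We identify $\partial_\infty M$ with the unit sphere $\Sph^{n-1}\subset T_oM$ and put $\omega(x)=\exp_o^{-1}(x)/r(x)$ for $x\ne o$. Then $x\to x_0\in\partial_\infty M$ in the cone topology if and only if $r(x)\to\infty$ and $\omega(x)\to x_0$; see \cite{EO}.

Let $v\ge0$ be a continuous function in $W^{1,1}(M)$ with compact support. On every Cartan-Hadamard manifold we have the Sobolev inequality \cite{HofSp,Croke}
\begin{equation}\label{sobolev}
\Bigl(\int_M v^{n/(n-1)}\Bigr)^{(n-1)/n}\le C(n)\int_M|\nabla v|.
\end{equation}
Moreover, $\Delta r\ge(n-1)/r$ gives $\diver(\rho^{1-p}\nabla r)\ge(n-p)\rho^{-p}$ in $M\setminus\{o\}$. We multiply by $v$ and integrate by parts. The vector field is bounded and $n\ge2$, so the point $o$ contributes nothing, and we get the well-known Hardy inequality
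\begin{equation}\label{hardy}
(n-p)\int_M v\rho^{-p}\le\int_M\rho^{1-p}|\nabla v|.
\end{equation}

\subsection{Jacobi fields and the radial extension}
For $g\in C^\infty(\Sph^{n-1})$ define
\begin{equation}\label{ext}
\theta(x)=\min\bigl(r(x),1\bigr)\,g\bigl(\omega(x)\bigr),\qquad\theta(o)=0.
\end{equation}
This function extends continuously to $\bar M$ with boundary values $g$. The next lemma is the only place where \eqref{curv} is used. Its proof consists of standard comparison arguments; compare \cite[Proposition 3.4]{choi} and \cite[Lemma 2]{Va1}.

\begin{lemma}\label{lem-ext}
Suppose that \eqref{curv} holds for the radial planes at all points $x$ with $r(x)\ge R_0$ and $\omega(x)\in\Sigma:=\supp dg$. Then $\theta$ is Lipschitz, and there are $L\ge1$ and $\sigma\in(0,1)$ such that
\begin{equation}\label{theta}
|\theta|\le L,\qquad\rho|\nabla\theta|\le L,\qquad
\vol\{\rho|\nabla\theta|>\eta\}\le\exp(L\eta^{-\sigma})
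\end{equation}
for all $\eta\in(0,1]$.
\end{lemma}

\begin{proof}
Let $J$ be a Jacobi field along $\gamma(t)=\exp_o(t\xi)$, $\xi\in\Sph^{n-1}$, with $J(0)=0$, $|J'(0)|=1$, and $J'(0)\perp\xi$. Since $d\omega(J)=J'(0)$ and $d\omega(\nabla r)=0$, a lower bound for all such $|J|$ is an upper bound for $|d\omega|$. The Jacobi equation gives $|J|''\ge-K(J\wedge\gamma')|J|\ge0$, so $|J|'\ge1$ and $|J|\ge t$. Hence $|d\omega|\le1/r$. It follows that $\theta$ is Lipschitz and that the first two bounds in \eqref{theta} hold.

Now let $\xi\in\Sigma$ and fix $b\in(1+\bar\varepsilon,1+\varepsilon)$. For a large enough $R_1\ge\max(R_0,e)$, the function $\phi(t)=t(\log t)^b$ satisfies
\[
\frac{\phi''}{\phi}=\frac{b}{t^2\log t}+\frac{b(b-1)}{t^2(\log t)^2}\le\frac{1+\varepsilon}{t^2\log t},\qquad t\ge R_1.
\]
Choose $c>0$ with $c\phi(R_1)\le R_1$ and $c\phi'(R_1)\le1$. By the upper bound in \eqref{curv} and Sturm comparison, $|J|\ge c\phi$ on $[R_1,\infty)$. Thus, in $\{r\ge R_1\}$, the gradient of $\theta$ vanishes unless $\omega\in\Sigma$, and
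\begin{equation}\label{grad}
\rho|\nabla\theta|\le C(\log r)^{-b}.
\end{equation}

Let $\lambda(t,\xi)$ be the volume density in polar coordinates and put $m=(n-1)^{-1}\partial_t\log\lambda$. For $\xi\in\Sigma$ and $t\ge R_1$, the Riccati inequality and the lower bound in \eqref{curv} give
\[
m'+m^2\le-\frac{\ric(\gamma',\gamma')}{n-1}\le\frac{(\log t)^{2\bar\varepsilon}}{t^2}.
\]
The function $w=N(\log t)^{\bar\varepsilon}/t$ satisfies $w'+w^2\ge(N^2-N)(\log t)^{2\bar\varepsilon}/t^2$. Take $N\ge2$ so large that $w(R_1)\ge m(R_1,\xi)$ for all $\xi$. Then $m\le w$ for $t\ge R_1$, and integration yields
\begin{equation}\label{density}
\lambda(t,\xi)\le\exp\bigl(C(\log t)^{1+\bar\varepsilon}\bigr),\qquad t\ge R_1,\ \xi\in\Sigma.
\end{equation}
By \eqref{grad}, the part of $\{\rho|\nabla\theta|>\eta\}$ outside $B(o,R_1)$ lies in the set where $\omega\in\Sigma$ and $\log r\le C\eta^{-1/b}$. Integrating \eqref{density} over this set proves the last bound in \eqref{theta}, with $\sigma=(1+\bar\varepsilon)/b<1$.
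\end{proof}

\subsection{$\cA$-harmonic functions and the minimal graph equation}\label{subsec-eq}
An operator \emph{of type} $p\in(1,\infty)$ is a family of continuous maps $\cA_x\colon T_xM\to T_xM$, measurable in $x$, such that for some $0<\alpha\le\beta<\infty$ and almost every $x$,
\begin{equation}\label{struc}
\begin{gathered}
\langle\cA_x(\xi),\xi\rangle\ge\alpha|\xi|^p,\qquad|\cA_x(\xi)|\le\beta|\xi|^{p-1},\\
\langle\cA_x(\xi)-\cA_x(\zeta),\xi-\zeta\rangle>0,\qquad\cA_x(s\xi)=s|s|^{p-2}\cA_x(\xi)
\end{gathered}
\end{equation}
whenever $\xi\ne\zeta$ and $s\in\R\setminus\{0\}$. For the minimal graph equation we set
\[
\cA_x(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}},\qquad p=2,\qquad\alpha=\beta=1.
\]
This map is odd and satisfies the second and third conditions in \eqref{struc}. From now on $\cA$ is an operator of either kind. A \emph{solution} in an open set $\Omega$ is a continuous function $u\in W^{1,p}_{\rm loc}(\Omega)$, smooth in the minimal graph case, such that
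\begin{equation}\label{weak}
\int_\Omega\langle\cA_x(\nabla u),\nabla v\rangle=0
\end{equation}
for every compactly supported $v\in W^{1,p}(\Omega)$. If $u$ is a solution, so are $-u$ and $u+\text{const}$.

We quote two local facts, valid on every Cartan-Hadamard manifold.
\begin{enumerate}
\item[(A)] For every ball $B=B(o,R)$ and all smooth data on $\partial B$, there is a solution in $B$ that is continuous in $\bar B$ and takes these boundary values.
\item[(B)] A uniformly bounded sequence of solutions $u_k$ in $B(o,k)$ has a subsequence that converges locally uniformly to a solution in $M$.
\end{enumerate}
For \eqref{Aequ}, see \cite[Chapters 3 and 6]{HKM}, applied in the chart $\exp_o^{-1}$. For \eqref{Mequ}, (A) is the solvability of the Dirichlet problem in smooth mean convex domains \cite{Spruck,RT}, and (B) follows from the interior gradient estimate \cite[Theorem 1.1]{Spruck} and elliptic regularity. The constants behind (A) and (B) play no role below.

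We also recall the \emph{comparison principle}. Let $\Omega$ be a ball or $M$, with closure and boundary taken in $\bar M$. If $u_1,u_2\in C(\bar\Omega)$ are solutions in $\Omega$, then
\begin{equation}\label{comp}
\sup_\Omega(u_1-u_2)\le\max_{\partial\Omega}(u_1-u_2).
\end{equation}
Indeed, if $t$ exceeds the right side, then $v=(u_1-u_2-t)^+$ has compact support in $\Omega$. Testing both equations with $v$ and using the third condition in \eqref{struc} gives $\nabla v=0$, so $v=0$. For \eqref{Mequ} this argument applies even to continuous weak solutions in $W^{1,1}_{\rm loc}$, because $\cA$ is bounded.

\section{Dirichlet problem at infinity for both equations}\label{sec-dir}

In this section $1<p<n$. For the minimal graph equation this means $n\ge3$.

\subsection{A Caccioppoli-type inequality and two consequences}
Both of our estimates come from the following inequality. It is linear in the gradient, which allows the two equations to be treated together.

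\begin{lemma}\label{lem-cac}
Let $u$ be a solution in $\Omega$, let $\psi$ be Lipschitz, and suppose that $E=\{x\in\Omega\colon u(x)>\psi(x)\}\Subset\Omega$. If $a$ is a measurable function with $|\nabla\psi|\le a\le\Lambda$ a.e. in $E$, then
\[
\int_E a^{p-1}|\nabla(u-\psi)|\le C\int_E a^p,\qquad C=C(p,\alpha,\beta,\Lambda).
\]
\end{lemma}

\begin{proof}
Put $Q=\langle\cA_x(\nabla u),\nabla(u-\psi)\rangle$. Taking $v=(u-\psi)^+$ in \eqref{weak} gives $\int_EQ=0$. It therefore suffices to show that, a.e. in $E$,
\begin{equation}\label{pointwiseQ}
a^{p-1}|\nabla(u-\psi)|\le C_0Q+Ca^p,\qquad C_0=4\alpha^{-1}\sqrt{1+\Lambda^2}.
\end{equation}
Where $|\nabla u|\le2\beta a/\alpha$, both the left side and $|Q|$ are bounded by a constant times $a^p$, so \eqref{pointwiseQ} holds. Elsewhere $|\nabla u|>2a$, and hence $|\nabla(u-\psi)|\le2|\nabla u|$. At such points we have
\[
Q\ge\alpha|\nabla u|^p-\beta a|\nabla u|^{p-1}\ge\frac\alpha2\,a^{p-1}|\nabla u|
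\]
for \eqref{Aequ}, and
\[
Q\ge\frac{|\nabla u|}{\sqrt{1+|\nabla u|^2}}\bigl(|\nabla u|-a\bigr)\ge\frac{a}{\sqrt{1+\Lambda^2}}\,\frac{|\nabla u|}2
\]
for \eqref{Mequ}. In both cases \eqref{pointwiseQ} follows.
\end{proof}

In the next two lemmas $\theta$ is any Lipschitz function satisfying \eqref{theta}, $\Omega=B(o,R)$, and $u\in C(\bar\Omega)$ is a solution in $\Omega$ with $u=\theta$ on $\partial\Omega$. By \eqref{comp}, $|u|\le L$. We set
\[
d\mu=\rho^{-p}\,d\!\vol,\qquad y(t)=\int_\Omega(u-\theta-t)^+\,d\mu.
\]
All constants depend only on $n,p,\alpha,\beta,L$, and $\sigma$. In particular, \emph{they do not depend on $R$}.

\begin{lemma}\label{lem-int}
For all $t>0$ we have $y(t)\le Y(t):=\exp\bigl(C+Ct^{-\sigma/(1-\sigma)}\bigr)$.
\end{lemma}

\begin{proof}
For $t>0$ the set $E_t=\{u-\theta>t\}$ is relatively compact in $\Omega$. Since $y(t)=\int_t^\infty\mu(E_s)\,ds$, the function $y$ is Lipschitz and nonincreasing, with $-y'(t)=\mu(E_t)$ for a.e. $t$.

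Given $\eta\in(0,1]$, let $a=\max(|\nabla\theta|,\eta/\rho)$. Then $\eta/\rho\le a\le L$, and $a=\eta/\rho$ outside a set of volume at most $\exp(L\eta^{-\sigma})$. By \eqref{hardy} and Lemma~\ref{lem-cac} with $\psi=\theta+t$,
\begin{align*}
(n-p)\,y(t)&\le\eta^{1-p}\int_{E_t}a^{p-1}|\nabla(u-\theta)|\le C\eta^{1-p}\int_{E_t}a^p\\
&\le C\eta\,\mu(E_t)+C\eta^{1-p}\exp(L\eta^{-\sigma}).
\end{align*}
Hence there is $C_1\ge1$ such that, for a.e. $t>0$,
\[
y\le C_1\eta\,(-y')+\exp(C_1\eta^{-\sigma})\qquad\text{for all }\eta\in(0,1].
\]
Where $\log y\ge2C_1$, we may choose $\eta=(2C_1/\log y)^{1/\sigma}$. The last term then equals $\sqrt y\le y/2$, and so $-y'\ge c\,y(\log y)^{1/\sigma}$. Since $\sigma<1$, this says that
\[
\frac{d}{dt}(\log y)^{1-1/\sigma}\ge c>0.
\]
If $\log y(t)\ge2C_1$, then by monotonicity of $y$ this inequality holds a.e. on $(0,t)$, and integration gives $(\log y(t))^{1-1/\sigma}\ge ct$. In all cases, therefore, $\log y(t)\le\max\bigl(2C_1,(ct)^{-\sigma/(1-\sigma)}\bigr)$.
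\end{proof}

\begin{lemma}\label{lem-point}
For all $x\in\Omega$ and $t>0$,
\begin{equation}\label{mainest}
|u(x)-\theta(x)|\le t+C\bigl(\rho(x)^{p-n}\,Y(t)\bigr)^{1/(n+1)}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to bound $u(x)-\theta(x)$ from above, since $-u$ and $-\theta$ satisfy the same assumptions. Put
\[
\psi=\theta+t+\frac{4L}{\rho(x)}\,d(x,\cdot),\qquad h=u-\psi.
\]
We may assume that $h(x)=u(x)-\theta(x)-t>0$. For $s\ge0$ the set $F_s=\{h>s\}$ is relatively compact in $\Omega$. As $u-\theta\le2L$, it lies in $B(x,\rho(x)/2)$. In this ball $\rho(x)/2\le\rho\le2\rho(x)$, and hence $|\nabla\psi|\le a:=6L/\rho(x)\le6L$.

Let $z(s)=\int_\Omega(h-s)^+$, so that $-z'(s)=\vol(F_s)$ for a.e. $s$. We apply H\"older's inequality, then \eqref{sobolev}, and then Lemma~\ref{lem-cac} for $\psi+s$ and the constant $a$. This gives
\[
z(s)\le C\vol(F_s)^{1/n}\int_{F_s}|\nabla h|\le Ca\vol(F_s)^{1+1/n}.
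\]
Since $h$ is continuous, $z>0$ on $[0,h(x))$, and on this interval the last inequality reads
\[
-\frac{d}{ds}\,z^{1/(n+1)}\ge c\,a^{-n/(n+1)}\quad\text{a.e.}
\]
Integration yields $h(x)^{n+1}\le Ca^nz(0)$. Finally, $h\le u-\theta-t$ and $\rho\le2\rho(x)$ in $F_0$, so $z(0)\le(2\rho(x))^py(t)$. Lemma~\ref{lem-int} now gives \eqref{mainest}.
\end{proof}

\subsection{Solving the problem with smooth boundary values}

\begin{lemma}\label{lem-smooth}
Let $g\in C^\infty(\Sph^{n-1})$ and assume the curvature hypothesis of Lemma~\ref{lem-ext}. Then there is a solution $u$ in $M$ that extends continuously to $\bar M$ with boundary values $g$.
\end{lemma}

\begin{proof}
Define $\theta$ by \eqref{ext}. By (A) there are solutions $u_k$ in $B(o,k)$ with $u_k=\theta$ on $\partial B(o,k)$, and $|u_k|\le L$. By (B) a subsequence converges locally uniformly to a solution $u$ in $M$. Each $u_k$ satisfies \eqref{mainest} with the same constants, hence so does $u$. Since $p<n$, we get
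\[
\limsup_{r(x)\to\infty}|u(x)-\theta(x)|\le t\qquad\text{for every }t>0.
\]
Thus $u$ has the same boundary values as $\theta$.
\end{proof}

\subsection{Solving the problem with continuous boundary values}

\begin{proof}[Proof of Theorems~\ref{thmharm} and~\ref{thmmin}]
Choose $g_i\in C^\infty(\Sph^{n-1})$ converging uniformly to $f$, and let $u_i\in C(\bar M)$ be the solutions given by Lemma~\ref{lem-smooth}. By \eqref{comp}, $\sup|u_i-u_j|\le\max|g_i-g_j|$. Hence $u_i$ converges uniformly on $\bar M$ to a continuous function $u$ with boundary values $f$, and $u$ is a solution by (B). Uniqueness follows from \eqref{comp}.
\end{proof}

We finish with the localized statement. Let $\cA$ be of type $p$. A lower semicontinuous function $w\colon M\to(-\infty,\infty]$, $w\not\equiv\infty$, is \emph{$\cA$-superharmonic} if, for every open $D\Subset M$ and every solution $h\in C(\bar D)$, the inequality $h\le w$ on $\partial D$ implies $h\le w$ in $D$. The \emph{upper class} of $f$ consists of the $\cA$-superharmonic functions $w$ that are bounded below and satisfy $\liminf_{x\to\xi}w(x)\ge f(\xi)$ for all $\xi\in\partial_\infty M$. Its infimum is the upper Perron solution $\overline H_f$. A point $x_0\in\partial_\infty M$ is \emph{$\cA$-regular} if $\overline H_f(x)\to f(x_0)$ as $x\to x_0$, for all $f\in C(\partial_\infty M)$.

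\begin{theorem}\label{thm-regu}
Suppose that \eqref{curv} holds for the radial planes at all points of $U\cap M$, where $U$ is a neighborhood of $x_0\in\partial_\infty M$ in $\bar M$. Then $x_0$ is $\cA$-regular for every $\cA$ of type $p\in(1,n)$.
\end{theorem}

\begin{proof}
There are $R_0$ and a closed cap $\Sigma_0\subset\Sph^{n-1}$ centered at $x_0$ such that $\{r\ge R_0,\ \omega\in\Sigma_0\}\subset U$. Given $f\in C(\partial_\infty M)$ and $\delta>0$, choose smooth functions $g_-\le f\le g_+$ that are constant outside $\Sigma_0$ and satisfy $g_+(x_0)-g_-(x_0)<\delta$. Lemma~\ref{lem-smooth} provides solutions $u_\pm\in C(\bar M)$ with boundary values $g_\pm$. The function $u_+$ belongs to the upper class of $f$. If $w$ is any member of this class and $t>0$, then $u_--t\le w$ on $\partial B(o,k)$ for all large $k$, and hence in $M$. Therefore $u_-\le\overline H_f\le u_+$. We conclude by letting $x\to x_0$ and then $\delta\to0$.
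\end{proof}

\begin{thebibliography}{99}

\bibitem{And}
M.~T.~Anderson, {\em The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. {\bf 18} (1983), 701--721.

\bibitem{CHH1}
J.-B.~Casteras, E.~Heinonen, and I.~Holopainen, {\em Solvability of minimal graph equation under pointwise pinching condition for sectional curvatures}, J. Geom. Anal. {\bf 27} (2017), 1106--1130.

\bibitem{CHH3}
J.-B.~Casteras, E.~Heinonen, and I.~Holopainen, {\em Existence and non-existence of minimal graphic and $p$-harmonic functions}, arXiv:1701.00953.

\bibitem{CHR}
J.-B.~Casteras, I.~Holopainen, and J.~B.~Ripoll, {\em Asymptotic Dirichlet problem for $\cA$-harmonic and minimal graph equations in Cartan-Hadamard manifolds}, arXiv:1501.05249.

\bibitem{cheng}
S.~Y.~Cheng, {\em The Dirichlet problem at infinity for non-positively curved manifolds}, Comm. Anal. Geom. {\bf 1} (1993), 101--112.

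\bibitem{choi}
H.~I.~Choi, {\em Asymptotic Dirichlet problems for harmonic functions on Riemannian manifolds}, Trans. Amer. Math. Soc. {\bf 281} (1984), 691--716.

\bibitem{Croke}
C.~B.~Croke, {\em Some isoperimetric inequalities and eigenvalue estimates}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 13} (1980), 419--435.

\bibitem{EO}
P.~Eberlein and B.~O'Neill, {\em Visibility manifolds}, Pacific J. Math. {\bf 46} (1973), 45--109.

\bibitem{He}
E.~Heinonen, {\em Asymptotic Dirichlet problem for $\cA$-harmonic functions on manifolds with pinched curvature}, arXiv:1510.01525.

\bibitem{survey}
E.~Heinonen, {\em Survey on the asymptotic Dirichlet problem for the minimal surface equation}, arXiv:1909.08437.

\bibitem{HKM}
J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations, Oxford University Press, New York, 1993.

\bibitem{HofSp}
D.~Hoffman and J.~Spruck, {\em Sobolev and isoperimetric inequalities for Riemannian submanifolds}, Comm. Pure Appl. Math. {\bf 27} (1974), 715--727.

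\bibitem{Hs}
E.~P.~Hsu, {\em Brownian motion and Dirichlet problems at infinity}, Ann. Probab. {\bf 31} (2003), 1305--1319.

\bibitem{LU}
O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, Linear and Quasilinear Elliptic Equations, Academic Press, New York, 1968.

\bibitem{march}
P.~March, {\em Brownian motion and harmonic functions on rotationally symmetric manifolds}, Ann. Probab. {\bf 14} (1986), 793--801.

\bibitem{RT}
J.~Ripoll and F.~Tomi, {\em Notes on the Dirichlet problem of a class of second order elliptic partial differential equations on a Riemannian manifold}, arXiv:1802.05655.

\bibitem{Spruck}
J.~Spruck, {\em Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$}, Pure Appl. Math. Q. {\bf 3} (2007), 785--800.

\bibitem{St}
G.~Stampacchia, {\em Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier (Grenoble) {\bf 15} (1965), 189--258.

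\bibitem{Sul}
D.~Sullivan, {\em The Dirichlet problem at infinity for a negatively curved manifold}, J. Differential Geom. {\bf 18} (1983), 723--732.

\bibitem{Va1}
A.~V\"ah\"akangas, {\em Dirichlet problem at infinity for $\cA$-harmonic functions}, Potential Anal. {\bf 27} (2007), 27--44.

\bibitem{Va2}
A.~V\"ah\"akangas, Dirichlet Problem on Unbounded Domains and at Infinity, Reports in Mathematics, Preprint 499, University of Helsinki, 2009.

\end{thebibliography}
\end{document}
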